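\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\SO}{\mathsf{SO}}
\renewcommand{\O}{\mathsf O}
\newcommand{\II}{\mathrm{II}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Intermediate Curvature Bounds]{Semidefinite Representability of\\ Intermediate Curvature Bounds}
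\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettiol, Kummer, and Mendes proved that the algebraic curvature operators on $\R^n$ with a sectional curvature bound form a spectrahedral shadow exactly when $n\leq4$. We extend their classification to a family of $2^{n-1}-1$ conditions that includes all intermediate Ricci curvatures, $p$-curvatures, and $m$-intermediate curvatures. Apart from three conditions on the Ricci tensor, only sectional and bi-Ricci curvature in dimension four give spectrahedral shadows. In particular, $\Ric_2\geq0$ has no semidefinite representation even in dimension four. For $n\geq5$, we show that sectional curvature bounds have no such representation even among Einstein operators. We also settle the case of biorthogonal curvature and, for $n\geq6$, that of a generic linear curvature inequality.
\end{abstract}

\maketitle

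\section{Introduction}

A \emph{spectrahedron} is the solution set of a linear matrix inequality $A_0+\sum_i x_iA_i\succeq0$, and a \emph{spectrahedral shadow} is a linear image of a spectrahedron. Shadows are the sets that a semidefinite program can describe exactly. They are convex and semialgebraic, and Helton and Nie~\cite{HN} conjectured the converse. Scheiderer~\cite{Sch} disproved this. Later counterexamples include sets of separable states~\cite{Faw}, copositive cones~\cite{BKT,Nis}, and certain hyperbolicity cones~\cite{OAI}.

Pointwise curvature bounds define convex semialgebraic subsets of the space $\Sym^2_b(\wedge^2\R^n)$ of algebraic curvature operators. For these sets, a semidefinite representation replaces a condition on all planes or frames by the existence of a positive-semidefinite matrix. The model is the \emph{Finsler--Thorpe trick}~\cite{Fin,Tho}: if $n=4$, then $\sec_R\geq0$ holds exactly when $R+x\,*\succeq0$ for some $x\in\R$, where $*$ is the Hodge star. Bettiol, Kummer, and Mendes~\cite[Thm.~A]{BKM} showed that $\{R:\sec_R\geq k\}$ is a spectrahedron for $n\leq3$, a shadow but not a spectrahedron for $n=4$, and not a shadow for $n\geq5$.

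Many conditions used in Riemannian geometry lie between sectional and scalar curvature, and one may ask which of them admit an analogue of this trick. For a nonempty set $I$ of pairs $(i,j)$ with $1\leq i<j\leq n$, and $k\in\R$, put
\begin{equation*}
\mathfrak R_{I\geq k}(n)=\Big\{R:\sum_{(i,j)\in I}\sec_R(e_i\wedge e_j)\geq k\text{ for all orthonormal bases }e_1,\dots,e_n\Big\}.
\end{equation*}
Call $I$ a \emph{staircase} if, together with $(i,j)$, it contains every pair $(i',j')$ with $i'<j'$, $i'\leq i$, and $j'\leq j$. There are $2^{n-1}-1$ staircases. Up to normalization, they include the following:
\begin{center}
\begin{tabular}{ll}
$\{(1,2)\}$ & sectional curvature,\\
$\{(1,j):j\leq r+1\}$ & intermediate Ricci curvature $\Ric_r$ \cite{Wu,Shen},\\
$\{(i,j):j\leq n-p\}$ & $p$-curvature \cite{Lab},\\
$\{(i,j):i\leq 2\}$ & bi-Ricci curvature \cite{SY},\\
$\{(i,j):i\leq m\}$ & $m$-intermediate curvature \cite{BHJ}.
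\end{tabular}
\end{center}
We say that three staircases are of \emph{Ricci type}: the set of all pairs, the set of pairs with $i=1$, and the set of pairs with $j<n$. They bound $\frac12\scal$, the Ricci tensor, and the Einstein tensor $\frac12\scal\id-\Ric$, respectively.

Our first main result classifies all staircases. The theorem of \cite{BKM} is the case $I=\{(1,2)\}$.

\begin{mainthm}\label{thm:A}
Let $n\geq2$, let $k\in\R$, and let $I$ be a staircase. Then $\mathfrak R_{I\geq k}(n)$ is:
\begin{enumerate}[\indent\rm (1)]
\item a spectrahedron, if $I$ is of Ricci type;
\item a spectrahedral shadow, but not a spectrahedron, if $n=4$ and $I$ gives sectional or bi-Ricci curvature;
\item not a spectrahedral shadow, in every other case.
\end{enumerate}
\end{mainthm}

Statement (1) is immediate, and (2) follows from \cite{BKM} by a linear change of variables. The substance is (3). It shows, for example, that $\{\Ric_r\geq0\}$ is a shadow if and only if $r=n-1$, or $r=1$ and $n\leq4$. Thus the Helton--Nie Conjecture already fails for a curvature condition in dimension four, namely $\Ric_2\geq0$.

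Our second main result strengthens the theorem of \cite{BKM} for sectional curvature itself. An operator is \emph{Einstein} if its Ricci tensor is a multiple of the identity.

\begin{mainthm}\label{thm:B}
For all $k\in\R$, the set of Einstein operators $R\in\Sym^2_b(\wedge^2\R^n)$ with $\sec_R\geq k$ is a spectrahedron if $n\leq4$, and is not a spectrahedral shadow if $n\geq5$.
\end{mainthm}

Since linear sections of shadows are shadows, this implies the case $n\geq5$ of \cite[Thm.~A]{BKM}. It also shows that, for $n\geq5$, no step of the inner or outer hierarchies of \cite[Thm.~B]{BKM} is exact on Einstein operators.

Our third main result goes beyond staircases. \emph{Biorthogonal curvature}, see~\cite{Bet}, corresponds to $I=\{(1,2),(3,4)\}$. More generally, any linear inequality on the components of $R$, imposed in every orthonormal basis, defines a set
\begin{equation*}
\mathfrak R_{S\geq k}(n)=\big\{R:\langle R,g\cdot S\rangle\geq k\text{ for all }g\in\O(n)\big\},\qquad S\in\Sym^2_b(\wedge^2\R^n).
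\end{equation*}

\begin{mainthm}\label{thm:C}
Let $k\in\R$.
\begin{enumerate}[\indent\rm (1)]
\item For $I=\{(1,2),(3,4)\}$, the set $\mathfrak R_{I\geq k}(n)$ is a spectrahedron if $n=4$, and is not a spectrahedral shadow if $n\geq5$.
\item If $n\geq6$, then for all $S$ outside a semialgebraic set of positive codimension, $\mathfrak R_{S\geq k}(n)$ is not a spectrahedral shadow.
\end{enumerate}
\end{mainthm}

These results suggest that, for $n\geq5$ and $\tr S\neq0$, the set $\mathfrak R_{S\geq k}(n)$ is a shadow only if the Weyl part of $S$ vanishes. We do not prove this for every $S$. The converse holds because Schur--Horn orbitopes are spectrahedra~\cite{SSS}.

\subsection*{Discussion of proofs}
We start from Scheiderer's theorem~\cite{Sch} that a semidefinite representation produces sums of squares from a fixed finite-dimensional space of functions. Following Fawzi~\cite{Faw}, we regard these as semialgebraic functions, which are analytic on an open set. The argument of \cite{BKM} then uses the full space of quadratic forms on the Grassmannian and its invariance under translations of an affine chart. The Einstein condition is not preserved by these translations. We work instead on small faces of the convex hull of an $\O(n)$-orbit, where two local obstructions can be found.

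The first obstruction is a cusp. Gouveia and Netzer~\cite[Sec.~4]{GN}, building on \cite{NPS}, showed that singular points can prevent the Lasserre and theta body relaxations from being exact. On an orbit, their idea excludes every semidefinite representation, because the cusp can be moved to a point where Scheiderer's functions are analytic. For Theorem~\ref{thm:B}, we find cusps among the flat planes of $\mathsf{SU}(3)/\SO(3)$ and of $S^3\times S^{n-3}$. Cusps also give Theorem~\ref{thm:C}.

The second obstruction is a minimum of the form $|z|^4+\operatorname{Re}(az^5)+\cdots$ with $a\neq0$. Perturbing it produces small ovals, along which the sums of squares cannot remain bounded. A related failure of degree bounds on degenerating curves appears in \cite{Sch1}. We construct such a minimum for $\Ric_2$ in dimension four. Theorem~\ref{thm:A} follows from this case and Theorem~\ref{thm:B} by induction on~$n$.

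\section{Preliminaries}\label{sec:prelim}

Throughout, analytic means real analytic, and $O(j)$ denotes terms of order at least $j$ in local coordinates.

\subsection{Riemannian Geometry}
The space $\Sym^2_b(\wedge^2\R^n)$ consists of the symmetric endomorphisms of $\wedge^2\R^n$ that satisfy the first Bianchi identity. We use the inner product $\langle R,S\rangle=\tr(RS)$. A plane $\sigma\subset\R^n$ is identified with its unit bivector, up to sign. The orthogonal projection $P_\sigma$ of $\wedge^2\R^n$ onto $\R\sigma$ is a curvature operator, and $\sec_R(\sigma)=\langle R,P_\sigma\rangle$. The Ricci tensor of $P_\sigma$ is the orthogonal projection of $\R^n$ onto $\sigma$.

From now on, $e_1,\dots,e_n$ is the standard basis. We have $\mathfrak R_{I\geq k}(n)=\mathfrak R_{S_I\geq k}(n)$, where
\begin{equation*}
S_I=\sum_{(i,j)\in I}P_{e_i\wedge e_j}.
\end{equation*}

Every quadratic form $Q$ on $\wedge^2\R^n$ agrees on decomposable bivectors with a unique curvature operator, whose Ricci tensor is
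\begin{equation}\label{eq:ric}
\Ric(x,x)=\sum_{j=1}^n Q(x\wedge e_j).
\end{equation}
Let $\mathcal W$ be the space of curvature operators with $\Ric=0$, so that the Einstein operators form $\R\id\oplus\mathcal W$. The \emph{Weyl part} of an operator is its orthogonal projection to $\mathcal W$. We write $W_\sigma$ for the Weyl part of $P_\sigma$, and $W_{ij}=W_{e_i\wedge e_j}$. By \eqref{eq:ric},
\begin{equation}\label{eq:weyl}
\sum_{j\neq i}W_{ij}=0\qquad\text{for each }i.
\end{equation}

\subsection{Orbitopes and their faces}
Affine images, affine preimages, intersections, dual cones, and closures of shadows are again shadows; see \cite[Sec.~3]{GN} and \cite{Sch}. In particular, a compact convex set is a shadow if and only if the cone of affine functions that are nonnegative on it is a shadow.

Set $K(S)=\conv(\O(n)\cdot S)$ and $K_I(n)=K(S_I)$.

\begin{lemma}\label{lem:dual}
If $\tr S\neq0$, then $\mathfrak R_{S\geq k}(n)$ is a shadow if and only if $K(S)$ is a shadow.
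\end{lemma}

\begin{proof}
The set $\mathfrak R_{S\geq k}(n)$ is the translate by $(k/\tr S)\id$ of the dual cone of $K(S)$. Conversely, $K(S)$ is the intersection of its double dual cone with the hyperplane of operators of trace $\tr S$.
\end{proof}

In the rest of this section, $M$ is an orbit of a compact group of orthogonal transformations of a Euclidean space $V$. It is a compact semialgebraic analytic submanifold of $V$.

\begin{definition}
A nonempty subset $Z\subset M$ is \emph{facial} if there is a chain $M=Z_0\supset\dots\supset Z_s=Z$ in which each $Z_{j+1}$ is the zero set in $Z_j$ of an affine function that is nonnegative on $Z_j$.
\end{definition}

In this case, $\conv Z$ is the intersection of $\conv M$ with an affine subspace.

\begin{lemma}\label{lem:raise}
Suppose that no pair in $I$ involves the index $n$. If $K_I(n-1)$ is not a shadow, then neither is $K_I(n)$.
\end{lemma}

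\begin{proof}
Let $d_i$ be the number of pairs in $I$ that involve $i$. The linear function
\begin{equation*}
g\cdot S_I\longmapsto\Ric_{g\cdot S_I}(e_n,e_n)=\sum_i d_i\langle ge_i,e_n\rangle^2
\end{equation*}
is nonnegative on the orbit. It vanishes exactly when $ge_i\in\R^{n-1}$ for all $i$ with $d_i>0$, that is, on $\O(n-1)\cdot S_I$. Thus $K_I(n-1)$ is a hyperplane section of $K_I(n)$.
\end{proof}

\subsection{Scheiderer's criterion on an orbit}
We use the following direction of \cite[Thm.~3.4]{Sch}.

\begin{theorem}[Scheiderer]\label{thm:sch}
Let $M\subset\R^N$ be a semialgebraic set whose closed convex hull is a shadow. Then there are a morphism $\pi\colon X\to\mathbb A^N$ of affine real varieties with $M\subset\pi(X(\R))$, and a finite-dimensional subspace $U_0\subset\R[X]$, with the following property. For every affine function $f$ that is nonnegative on $M$, the pull-back $f\circ\pi$ is a sum of squares of elements of $U_0$.
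\end{theorem}

We also need a standard compactness property.

\begin{lemma}\label{lem:compact}
Let $U$ be a space of real functions on a set, of finite dimension $r$. Let $f_j$ be sums of squares of elements of $U$ that converge pointwise to $f$. After passing to a subsequence, $f_j=\sum_{i=1}^r u_{ij}^2$ with $u_{ij}\to u_i$ in $U$. In particular, $f=\sum_i u_i^2$.
\end{lemma}

\begin{proof}
Diagonalizing Gram matrices shows that $r$ squares suffice. Choose finitely many points such that evaluation at them is injective on $U$. At these points $u_{ij}^2\leq f_j$ is bounded, so the $u_{ij}$ are bounded in $U$.
\end{proof}

\begin{proposition}\label{prop:sos}
Suppose that $\conv M$ is a shadow, and let $p$ be any point of the orbit $M$. There is a finite-dimensional space $U$ of functions on $M$, all analytic near $p$, with the following property. If $Z$ is facial, then every affine function that is nonnegative on $Z$ agrees on $Z$ with a sum of squares of elements of $U$.
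\end{proposition}

\begin{proof}
Compose the space $U_0$ of Theorem~\ref{thm:sch} with a semialgebraic section $M\to X(\R)$ of $\pi$. This gives a space $U$ with the required property for $Z=M$. Its elements are semialgebraic, hence analytic on a common nonempty open subset of $M$. The group preserves the cone of affine functions that are nonnegative on $M$. We may therefore translate $U$ so that this open set contains $p$.

Suppose that the property holds for $Z_j$, and that $Z_{j+1}$ is cut out by an affine function $\rho$ that is nonnegative on $Z_j$. Let $f\geq0$ on $Z_{j+1}$ and let $\varepsilon>0$. By compactness, $f+\varepsilon+C\rho\geq0$ on $Z_j$ for large $C$. Thus $f+\varepsilon$ is a sum of squares from $U$ on $Z_{j+1}$. Let $\varepsilon\to0$ and apply Lemma~\ref{lem:compact} to $U|_{Z_{j+1}}$.
\end{proof}

\subsection{Cusps}
\begin{definition}
A non-isolated point $p$ of a set $Z\subset V$ is a \emph{tip} if there is a linear function $\lambda$ such that $\lambda(v-p)\geq|v-p|$ for all $v\in Z$ near $p$.
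\end{definition}

If $Z$ lies in a submanifold near $p$, then this property can be checked in any local coordinates on that submanifold.

\begin{example}\label{ex:cusp}
The origin is a tip of any analytic plane curve
\begin{equation}\label{eq:cusp}
y^2=x^3+y\,Q(x,y)+O(4),
\end{equation}
where $Q$ is a quadratic form. Near the origin the equation gives $y=O(|x|^{3/2})$, and then $y^2=x^3+O(|x|^{7/2})$. Hence $x\geq|y|$ on the curve. For each small $x>0$, the intermediate value theorem gives a solution with $0<y<2x^{3/2}$.
\end{example}

\begin{proposition}\label{prop:tip}
If a facial subset of $M$ has a tip, then $\conv M$ is not a shadow.
\end{proposition}

\begin{proof}
Let $p$ be a tip of the facial set $Z$. Since $M$ lies on a sphere,
\begin{equation*}
f(v)=\lambda(v-p)+C|v-p|^2
\end{equation*}
agrees on $M$ with an affine function. For large $C$, we have $f(v)\geq|v-p|$ on all of $Z$. If $\conv M$ were a shadow, then $f=\sum_i u_i^2$ on $Z$ with $u_i$ analytic near $p$. As $f(p)=0$, each $u_i$ vanishes at $p$. Hence $f(v)=O(|v-p|^2)$ on $Z$, which is impossible because $p$ is not isolated.
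\end{proof}

Cusps can often be detected from second derivatives alone. Let $Y\subset\R P^N$ be an analytic submanifold. Take an affine chart centered at $p\in Y$, and use a linear projection $\xi$ onto $T_pY$ as a local coordinate on $Y$. A linear function that vanishes on $T_pY$ restricts to $Y$ as $q(\xi)+O(3)$, where $q$ is a quadratic form. Let $\II_p$ be the vector space of all forms $q$ obtained in this way.

\begin{lemma}\label{lem:II}
Suppose that $\dim\II_p\geq2$ and that $\II_p$ contains a form of rank at least $3$. Then $p$ is a tip of some linear section of $Y$.
\end{lemma}

\begin{proof}
In $\II_p\setminus\{0\}$, every form can be joined to its negative by a path. Such a path cannot consist of semidefinite forms, so the indefinite forms make up a nonempty open subset of $\II_p$. Forms of rank at least $3$ are dense. Choose an indefinite $q\in\II_p$ of rank at least $3$, and choose $q'\in\II_p$ not proportional to $q$. Let $h,h'$ be linear functions that give rise to $q,q'$.

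The polynomial $q$ is irreducible and changes sign, so its nonsingular real zeros are Zariski dense in its zero set. Thus there are $v,e\in T_pY$ with
\begin{equation*}
q(v)=0,\qquad q'(v)\neq0,\qquad q(v,e)\neq0,
\end{equation*}
where $q(\cdot,\cdot)$ is the associated bilinear form. A form of rank at least $3$ vanishes on no hyperplane. Hence there is $w$ with $q(v,w)=0$ and $q(w)\neq0$. Rescale $h$ so that $q(w)=1$.

For $\tau\in\R$, the linear condition $\xi-\tau h'e\in\operatorname{span}(v,w)$ cuts out an analytic surface in $Y$ near $p$. It has coordinates $x,y$ given by $\xi=xv+yw+\tau h'e$. On this surface, the quadratic part of $h$ is $y^2$. The coefficient of $x^3$ in $h$ is $c+2\tau q(v,e)q'(v)$, with $c$ independent of $\tau$. Choose $\tau$ so that this coefficient is $-1$. The further linear condition $h=0$ then has the form \eqref{eq:cusp}.
\end{proof}

Write $\widehat Y=\{yy^{\rm t}/|y|^2:[y]\in Y\}$ for the Veronese image of $Y$.

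\begin{corollary}\label{cor:II}
Let $Y$ satisfy the hypotheses of Lemma~\ref{lem:II} at some point. Suppose that $Z\subset M$ is a facial submanifold, and that an affine map restricts to a local diffeomorphism from $Z$ onto $\widehat Y$. Then $\conv M$ is not a shadow.
\end{corollary}

\begin{proof}
Take the linear section from Lemma~\ref{lem:II}. The sum of the squares of its defining linear forms is a nonnegative linear function on $\widehat Y$. The preimage of the section in $Z$ is therefore facial, and it has a tip.
\end{proof}

\subsection{Shrinking ovals}
\begin{proposition}\label{prop:oval}
Let $\Sigma$ be a compact space that is an analytic surface near a point $p$. Let $U$ be a finite-dimensional space of functions on $\Sigma$ that are analytic near $p$. Let $f,h$ be continuous functions on $\Sigma$, analytic near $p$, such that:
\begin{enumerate}[\indent\rm (i)]
\item every nonnegative function in $\operatorname{span}(1,f,h)$ is a sum of squares from $U$;
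\item $f>0$ on $\Sigma\setminus\{p\}$;
\item $h=q+O(3)$ and $f=q^2+f_5+O(6)$ at $p$, where $q$ is a positive-definite quadratic form and $f_5$ is a quintic form.
\end{enumerate}
Then $q$ divides $f_5$.
\end{proposition}

\begin{proof}
After a linear change of coordinates, $q=|z|^2$ for a complex coordinate $z$. For a function $u$ that is analytic at $p$, let $a_j(u)$ be the coefficient of $z^j$ in its Taylor series in $z$ and $\bar z$. Since $f_5$ is real, it suffices to prove $a_5(f)=0$.

Set $f_\varepsilon=f-2\varepsilon^2h+\varepsilon^4+\varepsilon^{9/2}$. Near $p$,
\begin{equation}\label{eq:feps}
f_\varepsilon=(|z|^2-\varepsilon^2)^2+\varepsilon^{9/2}+O\big(|z|^5+\varepsilon^2|z|^3\big).
\end{equation}
If $|z|\leq2\varepsilon$, the error is $O(\varepsilon^5)$. If $|z|\geq2\varepsilon$, it is $O(|z|^5)$, while the first term is at least $\frac9{16}|z|^4$. Thus $f_\varepsilon\geq0$ on a fixed disc about $p$ for all small $\varepsilon>0$. Outside that disc $f$ has a positive lower bound, so $f_\varepsilon\geq0$ on $\Sigma$ for all small $\varepsilon>0$.

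By (i) and Lemma~\ref{lem:compact}, along a sequence $\varepsilon\to0$ we have $f_\varepsilon=\sum_i u_{i,\varepsilon}^2$, with $u_{i,\varepsilon}\to u_i$ in $U$ and $f=\sum_i u_i^2$. By \eqref{eq:feps}, $u_{i,\varepsilon}=O(\varepsilon^{9/4})$ on the circle $|z|=\varepsilon$. For $j\geq0$, the $j$th Fourier coefficient of $u_{i,\varepsilon}$ on this circle is
\begin{equation*}
a_j(u_{i,\varepsilon})\,\varepsilon^j+O(\varepsilon^{j+2}).
\end{equation*}
The error is uniform because the $u_{i,\varepsilon}$ are bounded in $U$. Dividing by $\varepsilon^j$ and passing to the limit gives $a_j(u_i)=0$ for $j=0,1,2$. Therefore
\begin{equation*}
a_5(f)=\sum_i\sum_{j=0}^5a_j(u_i)\,a_{5-j}(u_i)=0.\qedhere
\end{equation*}
\end{proof}

\section{Curvature operators in dimension 4}\label{sec:dim4}

\subsection{The representable cases}\label{ssec:rep}
Split $\wedge^2\R^4=\R^3\oplus\R^3$ into self-dual and anti-self-dual forms. The group $\SO(4)$ acts through its surjection onto $\SO(3)\times\SO(3)$. The planes are the bivectors $\sigma=(\alpha,\beta)/\sqrt2$ with $|\alpha|=|\beta|=1$, and $\sigma^\perp=(\alpha,-\beta)/\sqrt2$. If $A$ and $C$ are the diagonal blocks of $R$, then
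\begin{equation*}
\sec_R(\sigma)+\sec_R(\sigma^\perp)=\langle A\alpha,\alpha\rangle+\langle C\beta,\beta\rangle.
\end{equation*}
This is at least $k$ for all $\sigma$ if and only if $A\otimes\id+\id\otimes C\succeq k\id$. If $R$ is Einstein, its off-diagonal blocks vanish and the left side equals $2\sec_R(\sigma)$. This proves the cases $n=4$ of Theorems~\ref{thm:B} and \ref{thm:C}~(1).

The bi-Ricci curvature of $R$ on $\sigma$ is $\tr R-\sec_R(\sigma^\perp)$. Hence the linear automorphism $R\mapsto(\tr R)\id-R$ carries a bi-Ricci bound to a sectional curvature bound. The latter defines a shadow that is not a spectrahedron by \cite[Thm.~A (2)]{BKM}. This proves Theorem~\ref{thm:A}~(2).

The rest of this section proves the following.

\begin{proposition}\label{prop:ric2}
For $I=\{(1,2),(1,3)\}$, the set $K_I(4)$ is not a shadow.
\end{proposition}

\subsection{A facial surface}\label{ssec:surface}
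The components of $e_1\wedge e_2$ and $e_1\wedge e_3$ in each copy of $\R^3$ are orthogonal and have length $1/\sqrt2$. Moreover, $S_I$ is fixed by the reflection in $e_4$. Thus $M=\O(4)\cdot S_I$ consists of the $6\times6$ matrices
\begin{equation*}
\Phi(a,b)=\tfrac12\,(a\,|\,b)^{\rm t}(a\,|\,b),
\end{equation*}
where $a$ and $b$ are arbitrary $2\times3$ matrices with orthonormal rows. Denote their columns by $a_i,b_i\in\R^2$. All inner products of these six vectors are linear functions on $M$. Multiplying $a$ and $b$ on the left by the same element of $\O(2)$ does not change $\Phi(a,b)$.

Fix a parameter $\nu>0$, and define $\lambda,\mu>0$ by
\begin{equation*}
\lambda^2+\mu^2=\tfrac23,\qquad \mu=\sqrt3\,\nu\lambda.
\end{equation*}
The affine function $|a_3-\lambda b_1-\mu b_3|^2+1-|b_3|^2$ is nonnegative on $M$. Let $Z$ be its zero set. Write $u,v$ for the rows of $a$, and put $w=u\times v$. Using $\O(2)$, every point of $Z$ can be represented with
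\begin{equation}\label{eq:Sigma}
b=\begin{pmatrix}\cos\phi&\sin\phi&0\\0&0&1\end{pmatrix},\qquad u_3=\lambda\cos\phi,\qquad v_3=\mu,\qquad w_3\geq0.
\end{equation}
Let $\Sigma$ be the compact set of pairs $(a,b)$ that satisfy \eqref{eq:Sigma}. Then $\Phi(\Sigma)=Z$.

On $\Sigma$ we have $w_3^2=1-u_3^2-v_3^2=\frac13+\lambda^2\sin^2\phi$. Define functions $x,y,\xi,\eta,t,N$ on $\Sigma$ by
\begin{gather*}
w=w_3\,(\sqrt2\,x,\sqrt2\,y,1),\qquad (v_1,v_2)=\sqrt{3/2}\;\lambda\,(\xi,\eta),\\
t=\frac{3\lambda\sin\phi}{\sqrt{2+6\lambda^2\sin^2\phi}},\qquad N=\frac1{3w_3^2}=\frac{1+2x^2+2y^2}3.
\end{gather*}
The relations $|w|=|v|=1$ and $\langle v,w\rangle=0$ become
\begin{equation}\label{eq:relations}
x^2+y^2+t^2=1,\qquad \xi^2+\eta^2=1+\nu^2,\qquad x\xi+y\eta=-\nu.
\end{equation}

For all $(x,y)\in\R^2$ near $(1,0)$, the last two equations have exactly two solutions $(\xi,\eta)$. They depend analytically on $(x,y,\nu)$ and equal $(-\nu,\pm1)$ at $(1,0)$. We call them the upper and lower branch, according to the sign.

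Let $p\in\Sigma$ be the point with $(x,y,t)=(1,0,0)$ on the upper branch. Near $p$, the set $\Sigma$ is an analytic surface with coordinates $(y,t)$. Indeed, small values of $(y,t)$ determine $x$, $\sin\phi$, $w$, and $v$ analytically, and then $u=v\times w$ and $\cos\phi=u_3/\lambda$. These formulas give a point of $\Sigma$, because $u_3^2=1-v_3^2-w_3^2=\lambda^2(1-\sin^2\phi)$. In particular, $Z$ is nonempty, hence facial.

Let $L$ be the space of functions $N\cdot(F\circ\Phi)$ on $\Sigma$, with $F$ affine. Since $w_iw_j=\delta_{ij}-\langle a_i,a_j\rangle$ and $v_i=\langle a_i,b_3\rangle$,
\begin{equation}\label{eq:L}
L\supset\operatorname{span}\big(1,\ x,\ y,\ x^2,\ xy,\ y^2,\ N\xi,\ N\eta\big).
\end{equation}

\subsection{A degenerate minimum}
Put $\kappa=1+\nu^2$. On the line $x=1$, the upper branch is
\begin{equation*}
\eta=\frac{\sqrt{1+\kappa y^2}-\nu y}{1+y^2},\qquad \xi=-\nu-y\eta.
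\end{equation*}
Let $G(y)=\sum_jG_jy^j$ be the restriction of $N\eta$ to this line. Then
\begin{equation*}
G=\Big(1-\nu y+\frac\kappa2y^2-\frac{\kappa^2}8y^4\Big)\Big(1-\frac13y^2+\frac13y^4\Big)+O(y^6),
\end{equation*}
so that
\begin{equation*}
G_2=\frac{3\kappa-2}6,\qquad G_3=\frac\nu3,\qquad G_4=\frac{8-4\kappa-3\kappa^2}{24},\qquad G_5=-\frac\nu3.
\end{equation*}

Let $T(x,y)$ be the second-order Taylor polynomial at $(1,0)$ of the upper branch of $N(G_3\xi+G_2\eta)$. By \eqref{eq:L}, the function
\begin{equation*}
g=N(G_3\xi+G_2\eta)-T(x,y)
\end{equation*}
belongs to $L$. On the lower branch, its value at $(1,0)$ is $-2G_2<0$. On the upper branch, its restriction to $x=1$ is $(G_2-G_3y)G$ with the terms of degree at most two removed. The coefficient of $y^3$ vanishes, and those of $y^4$ and $y^5$ are
\begin{equation}\label{eq:c45}
\begin{aligned}
c_4&=G_2G_4-G_3^2=\frac{\kappa\,(16-6\kappa-9\kappa^2)}{144},\\
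c_5&=G_2G_5-G_3G_4=-\frac{\nu\kappa\,(8-3\kappa)}{72}.
\end{aligned}
\end{equation}

Put $\ell=1-x$. By \eqref{eq:relations}, $y^2\leq2\ell$ on $\Sigma$, and $\ell=\frac12(y^2+t^2)+O(4)$ at $p$. Expanding the upper branch of $g$ in powers of $y$ and $\ell$, and counting orders in $(y,t)$, we get
\begin{equation}\label{eq:g}
g=c_4y^4+d_1y^2\ell+c_5y^5+d_2y^3\ell+d_3y\ell^2+O(6).
\end{equation}
Here $d_1,d_2,d_3$ depend continuously on $\nu$; their values are not needed.

\begin{proof}[Proof of Proposition~\ref{prop:ric2}]
By \eqref{eq:c45}, $c_4$ changes sign at $\kappa_0=(\sqrt{17}-1)/3$. Since $1<\kappa_0<2$, this corresponds to a parameter $\nu_0>0$, and $c_5\neq0$ at $\nu_0$. By the intermediate value theorem, for every small $\delta>0$ we can choose $\nu=\nu(\delta)$ such that
\begin{equation}\label{eq:square}
4c_4+\delta d_1^2=0,\qquad \nu(\delta)\to\nu_0\text{ as }\delta\to0.
\end{equation}
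For this parameter, consider the elements
\begin{equation*}
f=\ell^2-\delta g,\qquad h=\ell-\tfrac12\delta d_1y^2
\end{equation*}
of $L$.

We first check that $f>0$ on $\Sigma\setminus\{p\}$ for small $\delta$. There are constants $\varepsilon_0,C>0$, independent of $\nu$ near $\nu_0$, with the following properties. Every point of $\Sigma$ with $\ell\leq\varepsilon_0$ lies on one of the two branches. On the lower branch, $g<0$. On the upper branch, $|g|\leq C\ell^2$ by \eqref{eq:g}, and $\ell$ vanishes only at $p$. Finally, $|g|\leq C$ on all of $\Sigma$. Thus it suffices to take $\delta C<\min(1,\varepsilon_0^2)$.

Next, $h=q+O(4)$, where $q=\frac12\big((1-\delta d_1)y^2+t^2\big)$ is positive-definite for small $\delta$. By \eqref{eq:g} and \eqref{eq:square},
\begin{equation*}
f=h^2-\delta\big(c_5y^5+d_2y^3\ell+d_3y\ell^2\big)+O(6)=q^2+f_5+O(6).
\end{equation*}
Modulo $q$, the quadratic part of $\ell$ equals $\frac12\delta d_1y^2$. Hence
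\begin{equation*}
f_5\equiv-\delta\big(c_5+\tfrac12\delta d_1d_2+\tfrac14\delta^2d_1^2d_3\big)\,y^5\pmod q,
\end{equation*}
and $q$ does not divide $f_5$ if $\delta$ is small. Fix such a $\delta$.

Suppose that $K_I(4)$ is a shadow. Let $U$ be given by Proposition~\ref{prop:sos} at the point $\Phi(p)$. Since $\Phi(\Sigma)$ is facial, every nonnegative element of $L$ is a sum of squares of functions $\sqrt N\,(u\circ\Phi)$ with $u\in U$. These functions are analytic near $p$. All hypotheses of Proposition~\ref{prop:oval} now hold, so $q$ divides $f_5$. This is a contradiction.
\end{proof}

\section{\texorpdfstring{Curvature operators in dimensions $\geq5$}{Curvature operators in dimensions at least 5}}\label{sec:high}

\subsection{Einstein operators}
Let $M=\{W_\sigma:\sigma\subset\R^n\text{ a plane}\}=\O(n)\cdot W_{12}$. The affine functions on $M$ are exactly the sectional curvature functions of Einstein operators.

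\begin{proposition}\label{prop:einstein}
If $n\geq5$, then $K(W_{12})$ is not a shadow.
\end{proposition}

\begin{proof}
Identify $\wedge^2\R^n$ with $\mathfrak{so}(n)$ by $\langle\omega,x\wedge y\rangle=\langle\omega x,y\rangle$. Choose a subalgebra $\mathfrak k\subset\mathfrak{so}(n)$ as follows. For $n\geq6$, take $\mathfrak k=\mathfrak{so}(3)\oplus\mathfrak{so}(n-3)$. For $n=5$, identify $\R^5$ with the traceless symmetric $3\times3$ matrices, and let $\mathfrak k=\mathfrak{so}(3)$ act by commutators.

In both cases $[\mathfrak k,\mathfrak k]=\mathfrak k$, and $\mathfrak k$ has a basis $\omega_i$ with $\sum_i\omega_i^2=-\id$. For $n\geq6$, rescale the standard basis of each summand. For $n=5$, the Casimir operator is a scalar by irreducibility. Let $Y\subset\mathbb P(\wedge^2\R^n)$ be the set of planes orthogonal to $\mathfrak k$.

By \eqref{eq:ric}, the quadratic form $\langle\omega,\cdot\rangle\langle\theta,\cdot\rangle$ has Ricci tensor $\Ric(x,x)=\langle\omega x,\theta x\rangle$. Therefore $\sum_i\langle\omega_i,\cdot\rangle^2$ is Einstein, and $Z=\{W_\sigma:\sigma\in Y\}$ is facial.

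\begin{claim}
Every quadratic form on $\wedge^2\R^n$ agrees on $Y$ with an Einstein operator.
\end{claim}

The forms $\langle\omega,\cdot\rangle\langle\theta,\cdot\rangle$ with $\omega\in\mathfrak k$ and $\theta\in\mathfrak{so}(n)$ vanish on $Y$. It is enough to show that their Ricci tensors span all symmetric matrices. Let $A$ be a symmetric matrix orthogonal to all of them. Then $\tr(A\omega\theta)=0$ for every skew-symmetric $\theta$. So $A\omega$ is symmetric, that is, $A\omega=-\omega A$ for all $\omega\in\mathfrak k$. It follows that $A$ commutes with $[\mathfrak k,\mathfrak k]=\mathfrak k$. Thus $A\omega=0$ for all $\omega\in\mathfrak k$, and $A=-A\sum_i\omega_i^2=0$. This proves the Claim.

\smallskip
By the Claim, there is an affine map that sends $W_\sigma$ to $P_\sigma$ for all $\sigma\in Y$. It inverts the projection $P_\sigma\mapsto W_\sigma$, so $Z$ is affinely isomorphic to $\widehat Y$. By Corollary~\ref{cor:II}, it remains to check that $Y$ is a submanifold satisfying the hypotheses of Lemma~\ref{lem:II}.

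If $n\geq6$, a plane lies in $Y$ exactly when its projections to $\R^3$ and to $\R^{n-3}$ have rank at most one. So $Y$ is the Segre embedding of $\R P^2\times\R P^{n-4}$. Near $e_1\wedge e_4$, it consists of the planes
\begin{equation*}
(e_1+x_1e_2+x_2e_3)\wedge(e_4+y_1e_5+\dots+y_{n-4}e_n).
\end{equation*}
The products $x_iy_j$ are Pl\"ucker coordinates. Thus $\II$ contains $x_1y_1$ and the form $x_1y_1+x_2y_2$ of rank four.

If $n=5$, then $\langle[X,A],B\rangle=\tr(X[A,B])$ for $X\in\mathfrak{so}(3)$. So $Y$ consists of the planes spanned by commuting matrices. By simultaneous diagonalization, it is the $\SO(3)$-orbit of the plane $\mathcal D$ of traceless diagonal matrices. For small $X$, the plane $e^X\mathcal De^{-X}$ is the graph of a linear map $\mathcal D\to\mathcal D^\perp$. The three components of this map, indexed by the off-diagonal entries, are
\begin{equation*}
D\longmapsto X_{ij}(D_{jj}-D_{ii})+O(|X|^2),\qquad 1\leq i<j\leq3.
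\end{equation*}
Hence $X_{12},X_{13},X_{23}$ are local coordinates on $Y$. The $2\times2$ minors of the map are Pl\"ucker coordinates. The three linear forms $D_{jj}-D_{ii}$ on $\mathcal D$ are pairwise independent, so the leading terms of these minors are nonzero multiples of
\begin{equation}\label{eq:three}
X_{12}X_{13},\qquad X_{12}X_{23},\qquad X_{13}X_{23}.
\end{equation}
These three forms lie in $\II$, and their sum has rank three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $n\leq3$ we have $\mathcal W=0$, and the set is a half-line. The case $n=4$ was treated in Subsection~\ref{ssec:rep}. In general, $R=c\id+W$ with $W\in\mathcal W$ satisfies $\sec_R\geq k$ exactly when $c-k+\langle W,\cdot\rangle\geq0$ on $K(W_{12})$. The set in question is thus a translate of the cone of affine functions on $\mathcal W$ that are nonnegative on $K(W_{12})$. For $n\geq5$, it is not a shadow by Proposition~\ref{prop:einstein}.
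\end{proof}

\begin{corollary}\label{cor:weyl}
Let $n\geq5$. If the Weyl part of $S$ is a nonzero multiple of $W_\sigma$ for some plane $\sigma$, then $K(S)$ is not a shadow.
\end{corollary}

\begin{proof}
The projection of $K(S)$ to $\mathcal W$ is a nonzero multiple of $K(W_{12})$.
\end{proof}

\subsection{Staircases}
If the staircase $I$ is not the set of all pairs, then
\begin{equation*}
I^*=\{(i,j):(n+1-j,\,n+1-i)\notin I\}
\end{equation*}
is again a staircase. Since $\sum_{i<j}P_{e_i\wedge e_j}=\id$, we have
\begin{equation}\label{eq:complement}
K_{I^*}(n)=\id-K_I(n).
\end{equation}
The involution $I\mapsto I^*$ exchanges the staircases of the Ricci tensor and the Einstein tensor. Exactly one of $I$ and $I^*$ contains $(1,n)$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The conditions of Ricci type are the linear matrix inequalities
\begin{equation*}
\tfrac12\scal\geq k,\qquad \Ric\succeq k\id,\qquad \tfrac12\scal\id-\Ric\succeq k\id.
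\end{equation*}
This gives (1), and (2) was proved in Subsection~\ref{ssec:rep}. For (3), it suffices by Lemma~\ref{lem:dual} to show that $K_I(n)$ is not a shadow. We use induction on $n$. For $n\leq3$, every staircase is of Ricci type.

For $n=4$, five of the seven staircases fall under (1) and (2). The other two are $I=\{(1,2),(1,3)\}$ and $I^*$. They are covered by Proposition~\ref{prop:ric2} and \eqref{eq:complement}.

Let $n\geq5$, and suppose that $I$ is not of Ricci type. By \eqref{eq:complement}, we may assume $(1,n)\notin I$. Then no pair in $I$ involves $n$, so $I$ is a staircase in dimension $n-1$. It is not the set of all pairs in that dimension, because that set is of Ricci type in dimension $n$.

If $I$ falls under (3) in dimension $n-1$, the induction hypothesis and Lemma~\ref{lem:raise} finish the proof. Otherwise, $I$ is one of the four staircases below. The right column is computed in dimension $n$ using \eqref{eq:weyl}.
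\begin{center}
\begin{tabular}{l|c}
$I$ & Weyl part of $S_I$\\ \hline
$\{(1,j):j\leq n-1\}$ & $-W_{1n}$\\
$\{(i,j):j\leq n-2\}$ & $W_{n-1,n}$\\
$\{(1,2)\}$, with $n=5$ & $W_{12}$\\
$\{(i,j):i\leq2,\ j\leq4\}$, with $n=5$ & $-W_{34}$
\end{tabular}
\end{center}
In each case, $K_I(n)$ is not a shadow by Corollary~\ref{cor:weyl}.
\end{proof}

\begin{remark}
Replacing $R$ by $-R$ gives Theorems~\ref{thm:A} and \ref{thm:B} for upper bounds. The assertions that a set is not a shadow also hold for strict bounds, since the closure of a shadow is a shadow.
\end{remark}

\section{Other curvature conditions}\label{sec:other}

\subsection{Biorthogonal curvature}
Here we exhibit a cusp directly.

\begin{proof}[Proof of Theorem~\ref{thm:C} (1)]
The case $n=4$ was treated in Subsection~\ref{ssec:rep}. By Lemmas~\ref{lem:dual} and \ref{lem:raise}, it remains to show that $K_I(5)$ is not a shadow.

The orbit $M$ of $S_I$ consists of the operators $P_\sigma+P_{\sigma'}$, where $\sigma$ and $\sigma'$ are orthogonal planes in $\R^5$. Such an operator determines the unordered pair $\{\sigma,\sigma'\}$, since these are the only decomposable directions in its image. Near $S_I$, write $\sigma$ and $\sigma'$ as the row spans of
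\begin{equation*}
\begin{pmatrix}1&0&a&b&v_1\\0&1&c&d&v_2\end{pmatrix},\qquad
\begin{pmatrix}-a-v_1v_3&-c-v_2v_3&1&0&v_3\\-b-v_1v_4&-d-v_2v_4&0&1&v_4\end{pmatrix}.
\end{equation*}
Then $a,b,c,d,v_1,\dots,v_4$ are local coordinates on $M$.

Define $Z\subset M$ by requiring that $e_1+e_2\in\sigma\oplus\sigma'$, and that the Pl\"ucker coordinates of both planes satisfy
\begin{equation}\label{eq:pl}
p_{15}=0,\qquad p_{14}+p_{35}=0,\qquad p_{24}=p_{25}+p_{45}.
\end{equation}
The first condition is the vanishing of $2-\Ric(e_1+e_2,e_1+e_2)$. Each condition in \eqref{eq:pl} is the vanishing of $\langle(P_\sigma+P_{\sigma'})\omega,\omega\rangle$ for some bivector $\omega$. These affine functions are nonnegative on $M$, so $Z$ is facial.

In coordinates, the six equations \eqref{eq:pl} are equivalent to
\begin{gather}
v_2=0,\quad d=cv_1,\quad b=v_1(1+d),\quad a=v_4-v_1v_3,\quad c(1-v_4)=v_3(1-d),\label{eq:five}\\
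v_4^2=v_1v_3(1+d+v_4).\label{eq:sixth}
\end{gather}
The equations \eqref{eq:five} define a submanifold with coordinates $v_1,v_3,v_4$. On it, $(a,b,c,d)=(v_4,v_1,v_3,0)+O(2)$. The normal vector $(z_1,z_2,z_3,z_4,1)$ of $\sigma\oplus\sigma'$ satisfies $z_3=-v_3+O(2)$ and $z_4=-v_4+O(2)$. Therefore
\begin{align*}
z_1&=-v_1-az_3-bz_4=-v_1+v_3v_4+v_1v_4+O(3),\\
z_2&=-cz_3-dz_4=v_3^2+O(3).
\end{align*}
The condition $e_1+e_2\in\sigma\oplus\sigma'$ reads $z_1+z_2=0$. It defines a surface with coordinates $v_3,v_4$, on which $v_1=v_3^2+v_3v_4+O(3)$. Equation \eqref{eq:sixth} then becomes
\begin{equation*}
v_4^2=v_3^3+v_3^2v_4+O(4).
\end{equation*}
By Example~\ref{ex:cusp}, $S_I$ is a tip of $Z$, and Proposition~\ref{prop:tip} applies.
\end{proof}

\subsection{Generic conditions}
Let $n\geq6$ and split $\R^n=\R^3\oplus\R^{n-3}$. In this subsection $i,j\leq3$ and $a,b,c>3$. Write $S_{iajb}=\langle S(e_i\wedge e_a),e_j\wedge e_b\rangle$, and similarly for the other components. Let $B^{ab}$ be the $3\times3$ matrix $(S_{iajb})_{i,j}$.

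\begin{proof}[Proof of Theorem~\ref{thm:C} (2)]
Let $\mathcal S$ be the space of curvature operators with diagonal Ricci tensor. Consider the following Zariski open conditions on $S\in\mathcal S$:
\begin{enumerate}[\indent(i)]
\item $\tr S\neq0$, and $\Ric_S$ has distinct eigenvalues;
\item $S_{abac}\neq0$ for all distinct $a,b,c$;
\item the matrices $B^{ab}$ span the space of all $3\times3$ matrices.
\end{enumerate}
We check that each can be satisfied. This is clear for (i). The restrictions of $S$ to $\R^3$ and to $\R^{n-3}$, and the matrices $B^{ab}$ with $B^{ba}=(B^{ab})^{\rm t}$, can be prescribed independently. To do so, put $S_{ijab}=S_{iajb}-S_{ibja}$, and let the components with an odd number of indices $\leq3$ vanish. The Ricci tensor is then block diagonal. For (ii), choose the restriction to $\R^{n-3}$ first, take the other restriction to be zero, and make $\Ric_S$ diagonal using scalar matrices $B^{ab}$. For (iii), let the $B^{ab}$ with $4\leq a,b\leq6$ be the nine matrix units. Then choose the two restrictions so that $\Ric_S=0$. This is possible because the Ricci contraction is onto in dimensions at least three.

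Thus (i)--(iii) hold outside a proper algebraic subset $\mathcal B\subset\mathcal S$. The codimension of $\mathcal S$ equals $\dim\O(n)$, so the semialgebraic set $\O(n)\cdot\mathcal B$ has positive codimension. Let $S$ lie outside it. After an orthogonal change of basis, $\Ric_S$ is diagonal with decreasing entries, and $S$ satisfies (i)--(iii).

Let $A$ be the sum of the orthogonal projections onto $\R^3,\R^4,\dots,\R^{n-1}$. By (i) and Ky Fan's maximum principle, $\tr(A\Ric_{g\cdot S})$ is maximal exactly for $g\in\O(3)\times\{\pm1\}^{n-3}$. For such $g$, with signs $\epsilon_a$, the linear function
\begin{equation*}
\sum_{a,b,c\text{ distinct}}S_{abac}\,(g\cdot S)_{abac}=\sum_{a,b,c\text{ distinct}}S_{abac}^2\,\epsilon_b\epsilon_c
\end{equation*}
is maximal exactly when all signs agree, by (ii). Since $-\id$ acts trivially on curvature operators, $Z=\O(3)\cdot S$ is a facial submanifold of $\O(n)\cdot S$.

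For $g\in\O(3)$, the entries of $gB^{ab}g^{\rm t}$ are components of $g\cdot S$. By (iii), every quadratic form in the entries of $g$ is therefore a linear function of $g\cdot S$. Let $Y\subset\R P^8$ be the image of $\O(3)$. We obtain an equivariant map from $Z$ onto $\widehat Y$ that is the restriction of a linear map. It is a local diffeomorphism, because $\O(3)\to\widehat Y$ is a double covering. Finally, for $g=e^X$ with $X\in\mathfrak{so}(3)$, we have $g+g^{\rm t}=2\id+X^2+O(3)$. The off-diagonal entries show that $\II$ at the identity contains the three forms \eqref{eq:three}. By Corollary~\ref{cor:II} and Lemma~\ref{lem:dual}, $\mathfrak R_{S\geq k}(n)$ is not a shadow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bet} R.~G. Bettiol, \emph{Positive biorthogonal curvature on $S^2\times S^2$}, Proc. Amer. Math. Soc. \textbf{142} (2014), 4341--4353.

\bibitem{BKM} R.~G. Bettiol, M.~Kummer, and R.~A.~E. Mendes, \emph{Convex algebraic geometry of curvature operators}, SIAM J. Appl. Algebra Geom. \textbf{5} (2021), 200--228. arXiv:1908.03713.

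\bibitem{BKT} M.~Bodirsky, M.~Kummer, and A.~Thom, \emph{Spectrahedral shadows and completely positive maps on real closed fields}, arXiv:2206.06312.

\bibitem{BHJ} S.~Brendle, S.~Hirsch, and F.~Johne, \emph{A generalization of Geroch's conjecture}, Comm. Pure Appl. Math. \textbf{77} (2024), 441--456.

\bibitem{Faw} H.~Fawzi, \emph{The set of separable states has no finite semidefinite representation except in dimension $3\times2$}, Comm. Math. Phys. \textbf{386} (2021), 1319--1335. arXiv:1905.02575.

\bibitem{Fin} P.~Finsler, \emph{\"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen}, Comment. Math. Helv. \textbf{9} (1936), 188--192.

\bibitem{GN} J.~Gouveia and T.~Netzer, \emph{Positive polynomials and projections of spectrahedra}, SIAM J. Optim. \textbf{21} (2011), 960--976. arXiv:0911.2750.

\bibitem{HN} J.~W. Helton and J.~Nie, \emph{Sufficient and necessary conditions for semidefinite representability of convex hulls and sets}, SIAM J. Optim. \textbf{20} (2009), 759--791.

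\bibitem{Lab} M.-L. Labbi, \emph{Stability of the $p$-curvature positivity under surgeries and manifolds with positive Einstein tensor}, Ann. Global Anal. Geom. \textbf{15} (1997), 299--312.

\bibitem{NPS} T.~Netzer, D.~Plaumann, and M.~Schweighofer, \emph{Exposed faces of semidefinitely representable sets}, SIAM J. Optim. \textbf{20} (2010), 1944--1955.

\bibitem{Nis} M.~Nishijima, \emph{Copositive and completely positive cones over symmetric cones of rank at least 5}, arXiv:2602.23725.

\bibitem{OAI} OpenAI, \emph{Hyperbolicity cones without semidefinite lifts}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{SSS} R.~Sanyal, F.~Sottile, and B.~Sturmfels, \emph{Orbitopes}, Mathematika \textbf{57} (2011), 275--314.

\bibitem{Sch1} C.~Scheiderer, \emph{Convex hulls of curves of genus one}, Adv. Math. \textbf{228} (2011), 2606--2622. arXiv:1003.4605.

\bibitem{Sch} C.~Scheiderer, \emph{Spectrahedral shadows}, SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 26--44. arXiv:1612.07048.

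\bibitem{SY} Y.~Shen and R.~Ye, \emph{On stable minimal surfaces in manifolds of positive bi-Ricci curvatures}, Duke Math. J. \textbf{85} (1996), 109--116.

\bibitem{Shen} Z.~Shen, \emph{On complete manifolds of nonnegative $k$th-Ricci curvature}, Trans. Amer. Math. Soc. \textbf{338} (1993), 289--310.

\bibitem{Tho} J.~A. Thorpe, \emph{On the curvature tensor of a positively curved $4$-manifold}, Proc. Thirteenth Biennial Seminar of the Canadian Mathematical Congress, vol.~2, 1972, 156--159.

\bibitem{Wu} H.~Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math. J. \textbf{36} (1987), 525--548.

\end{thebibliography}

\end{document}
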